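\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}

\begin{document}

\title{A Short Proof of the Throughput-Delay Trade-off\\ in Georouting Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Jacquet, Malik, Mans and Silva showed that their Constrained Relative Bearing
scheme gives a network of $n$ mobile nodes of speed $v$ a capacity of order
$\frac{n}{\log n\log\log n}$ with a delivery delay of order $1/v$. The heart of
their result is that a packet changes relay $O(\log n)$ times on average. We
prove this bound, in the same model, from one telescoping sum and Wald's
identity. The proof treats all relay changes alike and needs neither the law of
the points where they occur nor a comparison with a Poisson process. It also
gives a smaller leading constant.
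\end{abstract}

\section{Introduction}

A wireless network of $n$ static nodes can carry a total traffic of order
$\sqrt{n/\log n}$, as shown by Gupta and Kumar~\cite{gk}. Grossglauser and
Tse~\cite{gt} used mobility to reach order $n$, at the price of a delay that
grows with $n$. Jacquet, Malik, Mans and Silva~\cite{jmms} obtained a capacity
of order $\frac{n}{\log n\log\log n}$ with bounded delay. In their
\emph{Constrained Relative Bearing} (CRB) scheme, a node keeps a packet while it
is heading within an angle $\theta_c$ of the destination, and otherwise hands it
to a neighbor.

The main step in~\cite{jmms} is a bound on the mean number $F_n(r)$ of relay
changes of a packet created at distance $r$ from its destination. With radio
range $r_n$, speed $v$ and turn rate $\tau$, it reads
\begin{equation}\label{eq:old}
F_n(r)\le\frac{\pi-\theta_c}{\theta_c}\,\frac{\tau r}{v\cos\theta_c}
+\frac{\pi\tan\theta_c}{\theta_c^2}\log\frac{r}{r_n}~.
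\end{equation}
The proof sorts relay changes by their cause, computes the density of the point
where a carrier passes over the destination, dominates these points by an
inhomogeneous Poisson process, and counts the bursts of immediate relay changes
that follow each event. A modified system with decoy relays then deals with
failed transmissions.

In this article we replace these steps with one observation. A new heading
determines a factor by which the distance to the destination must shrink before
the carrier can give up the packet without turning. The distance cannot shrink
by more than $r/r_n$ in total, and turns are few. Hence only $O(\log(r/r_n))$
headings are drawn on average. The argument is the proof of
Theorem~\ref{th:count}, and Table~\ref{tab} compares its outcome
with~\eqref{eq:old}.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.6}
\begin{tabular}{|c|c|c|c|}
\hline
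 & \emph{Delay} & \emph{Coefficient of $\log(r/r_n)$} & \emph{At $\theta_c=\pi/6$}\\
\hline
Jacquet et al. & $r/(v\cos\theta_c)$ & $\pi/(\theta_c^2\cot\theta_c)$ & $6.62$\\
\hline
This article & $r/(v\cos\theta_c)$ &
$\pi/\int_0^{\theta_c}\theta\cot\theta\,d\theta$ & $6.19$\\
\hline
\end{tabular}
\caption{Bounds on the delay and, as $r/r_n\to\infty$, on the relay changes.}
\label{tab}
\end{table}

Section~\ref{sec:related} discusses earlier work, and
Sections~\ref{sec:network} and~\ref{sec:crb} recall the network and the scheme.
Section~\ref{sec:analysis} contains the whole proof of the trade-off.
Section~\ref{sec:ext} gives some complements, and Section~\ref{sec:concl}
concludes.

\section{Related Works}\label{sec:related}

The model, the scheme and the trade-off are those of~\cite{jmms}; all our
comparisons are with the arXiv version of that paper. We also keep three of its
ideas: the delay argument, the sine relation for the distance at which a carrier
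passes over the destination, and the first moment bound on failures. We reprove
what we use. Earlier, Bansal and Liu~\cite{bl} had exploited the motion of
relays to obtain a delay guarantee with a throughput within a polylogarithmic
factor of the optimum, for a different scheme.

Our probabilistic tool is Wald's identity~\cite{wald}. Banaei et
al.~\cite{banaei} apply it to the progress per hop in geographic routing among
static nodes. Measuring progress on a multiplicative scale is the idea of
multiplicative drift analysis~\cite{djw}. Cavallari et al.~\cite{ctvk} cut the
journey of a packet into stages much as we do, for a destination at infinity.
Like~\cite{jmms}, they simplify the dependence between successive relays, and
they discuss several ways of regenerating the surrounding nodes for this
purpose. Our contribution is the application of these standard tools to CRB.

\section{Network and Mobility Settings}\label{sec:network}

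There are $n$ mobile nodes in the unit square, with independent uniform initial
positions and headings. Each one moves in a straight line at speed $v$ and is
reflected by the border. At the times of a Poisson process of rate $\tau$ it
\emph{turns}, that is, it draws a new uniform heading. A reflection is not
counted as a turn. The destination $D$ of a packet is a fixed node, placed
uniformly in the square.

For a constant $\beta>0$, the radio range and the fraction of time during which
a node transmits, at nominal rate $C$, are
\[
r_n=\sqrt{\frac{\beta\log\log n}{\pi n}}~,\qquad
p_n=\frac{1}{\beta\log\log n}~.
\]
The \emph{bearing vector} goes from the carrier of the packet to $D$. We write
$R$ for its length and $\theta\in[0,\pi]$ for its angle with the heading of the
carrier.

\section{Model of CRB Scheme}\label{sec:crb}

\subsection{Parameters}

The scheme has a carry angle $0<\theta_c<\pi/2$ and an emission angle
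$\theta_e$. The \emph{emission cone} consists of the points within distance
$r_n$ of the carrier whose direction is within $\theta_e$ of the bearing vector.
Its area is $\theta_er_n^2$.

The analysis in~\cite{jmms} takes each new relay to be no farther from $D$ than
the previous one. We assume $0<\theta_e\le\pi/3$, which is the range in which
this is guaranteed: a hop of length $d\le r_n<R$ then ends at squared distance
at most $R^2+d^2-Rd\le R^2$. Section~\ref{sec:wide} covers the other acute
angles.

\subsection{Model Specification}

If $R\le r_n$, the carrier delivers the packet. If $R>r_n$ and
$\theta<\theta_c$, it keeps the packet. Otherwise it makes a \emph{call}, and
the packet moves to a uniformly chosen node of the emission cone. If the cone is
empty, the call fails and we declare the packet lost.

\section{Performance analysis}\label{sec:analysis}

We show that when $\beta\theta_e>\pi$, a packet is delivered with high
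probability, within time $O(1/v)$ and after $O(\log n)$ relay changes on
average. The capacity follows. The parameters $v,\tau,\beta,\theta_c,\theta_e$
are fixed as $n\to\infty$.

\subsection{Methodology}

We work under the three modeling conventions on which the analysis
of~\cite{jmms} rests.
\begin{itemize}
\item[(M1)] Transmissions take no time, and queueing is ignored.
\item[(M2)] Each call finds the network in equilibrium. Given the history of the
packet, the other $n-1$ nodes have independent uniform positions and headings.
\item[(M3)] The useful capacity is $np_nC$ divided by the mean number of
transmissions spent per delivered packet. A relay change and its handshake count
as one transmission.
\end{itemize}
In~\cite{jmms}, (M1) appears in Section~5.2 and (M3) in Sections~2 and~5.
Convention (M2) is the way the isotropy of the motion is used in the proofs of
Theorems~5.2--5.4 there. It neglects what earlier calls reveal about nearby
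nodes. These conventions are part of the model here as well, and we do not claim
to remove them.

We follow one packet created at distance $r>r_n$ from $D$, and let $F_n(r)$ be
its mean number of calls. Since turns are memoryless, the turns of its
successive carriers can be taken from a single Poisson process of rate $\tau$.

\subsection{Delivery Delay}

\begin{theorem}\label{th:delay}
The packet stays in the network for a time at most
\[
t(r)=\frac{r}{v\cos\theta_c}~.
\]
\end{theorem}

\begin{proof}
Time elapses only while $\theta<\theta_c$, and then $R$ decreases at rate
$v\cos\theta\ge v\cos\theta_c$. Relay changes do not increase $R$.
\end{proof}

\subsection{Number of Relay Changes}

Let $y(\theta)=\log(\sin\theta_c/\sin\theta)$ for $\theta<\theta_c$, and
$y(\theta)=0$ otherwise. For $h>0$ put
\[
\mu_h=\frac1\pi\int_0^\pi\min\{y(\theta),h\}\,d\theta>0~.
\]

\begin{theorem}\label{th:count}
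For every $h>0$,
\begin{equation}\label{eq:new}
F_n(r)\le\frac{\log(r/r_n)+h\,(1+\tau t(r))}{\mu_h}~.
\end{equation}
In particular, $F_n(r)=O(\log n)$ uniformly in $r$.
\end{theorem}

\begin{proof}
Start a new \emph{stage} whenever the packet, out of range of $D$, gets a new
heading by creation, relay change or turn. Let $N$ be the number of stages and
$T$ the number of turns. Stage $k$ starts at distance $R_k$ with angle
$\theta_k$. It ends at distance $R_k'$ with a call, a turn or the delivery, and
\[
r=R_1\ge R_1'\ge R_2\ge R_2'\ge\dots\ge r_n~.
\]

We claim that if stage $k$ ends with a call, then
\begin{equation}\label{eq:stage}
y(\theta_k)\le\log(R_k/R_k')~.
\end{equation}
This is trivial if $\theta_k\ge\theta_c$. Otherwise consider $R\sin\theta$, the
distance from $D$ to the line of motion. It is constant in straight flight. A
reflection adds to the velocity a positive multiple of the inward normal, whose
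scalar product with the bearing vector is nonnegative, so it does not increase
$\theta$. The call occurs when $\theta=\theta_c$. Hence
$R_k'\sin\theta_c\le R_k\sin\theta_k$, which is~\eqref{eq:stage}.

At most $T+1$ stages end without a call. Bounding their terms by $h$ and the
others by~\eqref{eq:stage}, we get
\[
\sum_{k=1}^{N}\min\{y(\theta_k),h\}\le\log(r/r_n)+h\,(T+1)~.
\]
Whether stage $k$ exists is decided before its heading is seen, and by (M2)
$\theta_k$ is then uniform on $[0,\pi]$. So the left side has mean
$\sum_k\mu_h\Prob(N\ge k)=\mu_h\E N$. This is Wald's identity, valid even for
infinite $N$ since the terms are nonnegative. Finally $\E T\le\tau t(r)$ by
Theorem~\ref{th:delay}, and there are at most $N$ calls.
\end{proof}

The proof is unchanged if every call is assumed to find a receiver, as
in~\eqref{eq:old}. Moreover, by stopping the packet as soon as it comes within a
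distance $s\in[r_n,r)$ of $D$, we see that~\eqref{eq:new} with $s$ in place of
$r_n$ bounds the mean number of calls made at distance greater than $s$.

Any value of $h$ gives the scaling law. To compare constants, let $h\to\infty$
and integrate by parts:
\[
\mu_h\uparrow\mu=\frac1\pi\int_0^{\theta_c}\theta\cot\theta\,d\theta
>\frac{\theta_c^2}{\pi\tan\theta_c}~,
\]
because $\theta\cot\theta$ is strictly decreasing. Thus, for a large fixed $h$,
the bound~\eqref{eq:new} is strictly better than~\eqref{eq:old} as soon as
$r/r_n$ exceeds a constant that depends only on $\theta_c$ and $\tau/v$.

\subsection{Success of the Relay Changes With High Probability}

\begin{theorem}\label{th:whp}
If $\beta\theta_e>\pi$, the packet is delivered with probability $1-o(1)$.
\end{theorem}

\begin{proof}
Since $\E N<\infty$, the packet is almost surely delivered or lost. Given the
past, a call whose cone meets the square in an area $A$ fails with probability
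$(1-A)^{n-1}\le e^{-(n-1)A}$. For a cone inside the square this is
$O((\log n)^{-\beta\theta_e/\pi})$. By Theorem~\ref{th:count}, the mean number
of failures of such calls is $O((\log n)^{1-\beta\theta_e/\pi})=o(1)$.

It remains to treat the cones cut by the border, which~\cite{jmms} neglects. Let
$\delta$ be the distance from $D$ to the border. A cone lies in the disc of
radius $R$ about $D$, so it can be cut only if $R>\delta$. Taking
$s=\max\{\delta,r_n\}$ above, we find $O(1+\log(1/\delta))$ such calls on
average, and $\E\log(1/\delta)<\infty$. The midpoint of the axis of a cone is in
the square, by convexity. The disc of radius $\frac12r_n\sin\theta_e$ about this
point is in the cone, and at least a quarter of the disc is in the square. So
$A\ge\frac{\pi}{16}r_n^2\sin^2\theta_e$. As $nr_n^2\to\infty$, each of these
calls fails with probability $o(1)$, uniformly.
\end{proof}

\subsection{Network Capacity}

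\begin{theorem}[the trade-off of~\cite{jmms}]\label{th:main}
If $\beta\theta_e>\pi$, then CRB delivers a packet with high probability, within
time $\sqrt2/(v\cos\theta_c)$, and its useful capacity is at least
\[
\Big(\frac{2\mu}{\beta}-o(1)\Big)\frac{nC}{\log n\log\log n}~.
\]
\end{theorem}

\begin{proof}
We have $r\le\sqrt2$ and $\log(1/r_n)\le\frac12\log n+O(1)$. A packet uses one
transmission per call and one for its delivery. By Theorems~\ref{th:count}
and~\ref{th:whp}, the mean number of transmissions per delivered packet is at
most $(1+o(1))\log n/(2\mu_h)$ for every $h>0$. Apply (M3) and let $h\to\infty$.
The delay is given by Theorem~\ref{th:delay}.
\end{proof}

\section{Extensions and general mobility models}\label{sec:ext}

The proof of Theorem~\ref{th:main} does not depend on this section.

\subsection{Other mobility models}

Theorem~\ref{th:count} uses very little about the motion. Suppose that speeds
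are at least $v_{\min}>0$, that the carrier turns with conditional intensity at
most $\tau_n$, and that, given the past, each new heading has
$\theta\le\theta_c/2$ with probability at least $\varepsilon>0$. The same proof
gives~\eqref{eq:new} with $v$, $\tau$ and $\mu_h$ replaced by $v_{\min}$,
$\tau_n$ and $\varepsilon\min\{y(\theta_c/2),h\}$. Thus $F_n(r)=O(\log n)$ holds
for correlated headings, variable speeds and $\tau_n=O(\log n)$. Extensions of
this kind are discussed informally in~\cite{jmms}.

\subsection{Wider emission cones}\label{sec:wide}

Let $\pi/3<\theta_e<\pi/2$ and $s=r_n/(2\cos\theta_e)$. By the law of cosines, a
hop from distance $R>r_n$ ends within distance $\max\{R,s\}$ of $D$. So
Section~\ref{sec:analysis} applies until the packet enters the disc of radius
$s$ about $D$, which it never leaves.

Inside this disc a stage lasts at most $t(s)$. By~\eqref{eq:stage}, it ends in
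delivery if $y(\theta_k)>\log(s/r_n)$ and no turn occurs within time $t(s)$.
This event has probability bounded away from zero. The disc therefore adds, on
average, $O(1)$ calls and $O(r_n/v)$ time. Each of these calls fails with
probability $o(1)$, by the area bound in the proof of Theorem~\ref{th:whp}. The
trade-off is unchanged, up to this additional mean delay.

\subsection{The original constants at every distance}

Letting $h$ depend on the stage recovers the constants of~\eqref{eq:old} even
when $r/r_n$ is small. A \emph{pass over} is a call that ends a stage with
$\theta_k<\theta_c$.

\begin{theorem}\label{th:exact}
The mean number of pass overs is at most
$\frac{\tan\theta_c}{\theta_c}\log(r/r_n)$.
\end{theorem}

\begin{proof}
Condition on the past before stage $k$ and on the length $\ell$ that its carrier
will travel before turning. It is enough to show that
\begin{equation}\label{eq:exact}
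\E\log(R_k/R_k')\ge\theta_c\cot\theta_c\;\Prob(\text{pass over})
\end{equation}
and to sum over $k$.

First ignore the border. A straight flight with initial angle $\phi\le\theta_c$
reaches the angle $\theta_c$ after a length
$R_k\sin(\theta_c-\phi)/\sin\theta_c$, at distance $R_ke^{-y(\phi)}$ from $D$.
This length decreases with $\phi$ and this distance increases. Let $a$ be the
least $\phi$ for which the length is at most $\ell$ and the distance is at least
$r_n$, and put $h=y(a)$. Up to a null event, a pass over occurs exactly when
$a<\theta_k<\theta_c$, and then $\log(R_k/R_k')=y(\theta_k)$. If $\theta_k<a$,
the packet either reaches distance $r_n$, or flies at least as far as the flight
of angle $a$ and with a better aim. In both cases $\log(R_k/R_k')\ge h$. Hence
\[
\E\log(R_k/R_k')\ge\mu_h=\frac1\pi\int_a^{\theta_c}\phi\cot\phi\,d\phi
\ge\theta_c\cot\theta_c\,\frac{\theta_c-a}{\pi}~,
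\]
which is~\eqref{eq:exact}.

Now restore the border, and put $w=R\cos\theta$. Per unit of length, $w$
decreases at rate $1$ and $R^2$ decreases at rate $2w$, while a reflection can
only increase $w$. So along the stage $w$ is at least, and $R$ at most, its
value in the straight flight, and $\theta$ is no larger. Reflections thus cannot
increase $R_k'$ or create a pass over, and~\eqref{eq:exact} persists.
\end{proof}

Each new heading has $\theta<\theta_c$ with probability $\theta_c/\pi$. A pass
over therefore causes at most $\pi/\theta_c$ calls on average, and a turn at
most $(\pi-\theta_c)/\theta_c$. Together with $\E T\le\tau t(r)$, this gives the
two terms of~\eqref{eq:old}, which are Theorems~5.2 and~5.3 of~\cite{jmms}. The
calls made at the moment of creation are not counted there. They add at most
$(\pi-\theta_c)/\theta_c$, and they are included in~\eqref{eq:new}.

\section{Conclusions}\label{sec:concl}

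The trade-off achieved by CRB comes from the fact that each new heading reduces
the logarithm of the distance to the destination by a constant on average,
unless a turn or the delivery intervenes. Summing these reductions gives
$O(\log n)$ relay changes, and hence a capacity of order
$\frac{n}{\log n\log\log n}$ with delay $O(1/v)$. A natural next step would be
to dispense with (M2). By Section~\ref{sec:ext}, the bound on relay changes
would only require a constant lower bound on the conditional probability of a
good heading.

\end{document}
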